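\documentclass{amsart}

\usepackage{amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\uxco}{(\underline{X},\underline{\ast})^K_{\mathrm{co}}}
\newcommand{\catK}{\mathrm{cat}(K)}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\uS}{\widetilde{\Sigma}}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

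\begin{document}

\title{Suspensions of Polyhedral Coproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a problem of Amelotte, Hornslien and Stanton, we decompose the suspension of the polyhedral coproduct $\uxco$ for an arbitrary simplicial complex $K$. The decomposition holds stably for simply connected co-$H$-spaces, and after a single suspension for double suspensions. Each subcomplex of $K$ contributes the Spanier--Whitehead dual of a complex of partitions, smashed with smash powers which are enumerated by a rational function. For arbitrary simply connected spaces, the homotopy fibre of the map from $\uxco$ to the cartesian product splits stably in the same way. We deduce a Hochster-type formula for the homology of a polyhedral coproduct of spheres. This homology has rational Poincar\'e series and bounded torsion, although every finite complex occurs, up to suspension, as a stable summand.
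\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Much of what is known about the homotopy type of a polyhedral product comes from suspending it or looping it. By a theorem of Bahri, Bendersky, Cohen and Gitler~\cite{BBCG}, one suspension splits a polyhedral product into a wedge indexed by full subcomplexes, and for moment-angle complexes this realises Hochster's formula. The loop space is more difficult. Dobrinskaya~\cite{Do} gave a stable splitting of $\Omega(\underline{\Sigma Y},\underline{*})^K$ in terms of diagonal arrangements, and Stanton and Vylegzhanin~\cite{SV} decomposed the loop space of any moment-angle complex away from finitely many primes.

Amelotte, Hornslien and Stanton~\cite{AHS} introduced the Eckmann--Hilton dual of a polyhedral product. For a simplicial complex $K$ on $[m]=\{1,\ldots,m\}$ with face poset $\catK$, the \emph{polyhedral coproduct} of pointed spaces $X_1,\ldots,X_m$ is
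\[ \uxco=\holim_{\sigma\in\catK\op}\ \bigvee_{i\in\sigma}X_i, \]
where the maps in the diagram are pinch maps. This is the product when $K$ is discrete, the wedge when $K$ is a simplex, and Hovey's thin product~\cite{Ho,T} when $K$ is the boundary of a simplex. Duality exchanges the two problems above. The loop space of a polyhedral coproduct is decomposed in~\cite{AHS}, but the cofibration which should give access to its homology is shown there not to exist. This led to the problem of decomposing the suspension, at least for certain classes of polyhedral coproducts~\cite[Problem~2.9]{AHS}.

The purpose of this paper is to solve that problem for $\uxco$ when the $X_i$ are simply connected co-$H$-spaces, with no restriction on $K$. We first describe the summands. For a simplicial complex $L$, let $\calF(L)$ be its set of nonempty maximal faces and let $r(L)=|\calF(L)|$. Write $\DD$ for the Spanier--Whitehead dual and $\uS$ for the unreduced suspension, with $\uS\varnothing=S^0$.

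\begin{definition}\label{def:W}
Let $L$ be a subcomplex of $K$. A partition of the set $\calF(L)$ is \emph{admissible} if the union of the faces in each block is a face of $K$. Let $\Pi_{K,L}$ be the order complex of the poset, under refinement, of admissible partitions other than the partition into singletons. Define the finite spectrum
\[ W_{K,L}=\Sigma^{r(L)}\DD(\uS\Pi_{K,L}). \]
\end{definition}

If $L\neq\{\varnothing\}$, then $\Sigma^{r(L)}W_{K,L}$ has cells in dimensions from $r(L)+1$ to $2r(L)$. By the Freudenthal theorem it is the suspension spectrum of a finite complex $V_{K,L}$ with cells in the same range.

The multiplicities with which these spectra occur do not depend on $K$. Set
\[ e(K,L)=\sum_{\pi}(-1)^{|\pi|}\prod_{\beta\in\pi}(|\beta|-1)!,
\qquad \mu_K(\sigma)=\sum_{\sigma\subseteq\tau\in K}(-1)^{|\tau|-|\sigma|}, \]
where $\pi$ runs over all admissible partitions of $\calF(L)$. Introduce a variable $z_\sigma$ for each nonempty $\sigma\subseteq[m]$. Since $e(K,K)=(-1)^{r(K)}$, there are unique Laurent polynomials $M_L$ in these variables such that
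\begin{equation}\label{eq:M}
\sum_{L\subseteq K}e(K,L)\,M_L=\prod_{\varnothing\neq\sigma\in K}z_\sigma^{\mu_K(\sigma)}
\end{equation}
for every subcomplex $K$ of $\Delta^{m-1}$. For $n\in\NN^m$, write $|n|=\sum n_i$, $t^n=\prod t_i^{n_i}$ and $Y^{\wedge n}=Y_1^{\wedge n_1}\wedge\cdots\wedge Y_m^{\wedge n_m}$.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intromain}
Let $K$ be a simplicial complex on $[m]$, and let $c_L(n)$ be the coefficient of $t^n$ in $M_L$ after substituting $z_\sigma=1-\sum_{i\in\sigma}t_i$. Then $c_L(n)\geq0$, and the following hold.
\begin{enumerate}
\item If $X_1,\ldots,X_m$ are simply connected co-$H$-spaces and $Y_i=\Sigma^{-1}\Sigma^\infty X_i$, then
\[ \Sigma^\infty\uxco\simeq\bigvee_{\{\varnothing\}\neq L\subseteq K}\ \bigvee_{n\in\NN^m}\big(W_{K,L}\wedge Y^{\wedge n}\big)^{\vee c_L(n)}. \]
\item If $X_i=\Sigma^2Z_i$ for pointed CW-complexes $Z_1,\ldots,Z_m$, then
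\[ \Sigma\uxco\simeq\bigvee_{\{\varnothing\}\neq L\subseteq K}\ \bigvee_{|n|\geq r(L)}\big(\Sigma^{|n|-r(L)+1}V_{K,L}\wedge Z^{\wedge n}\big)^{\vee c_L(n)}. \]
\end{enumerate}
\end{theorem}

When $K$ is discrete this is the splitting of a suspended product, and when $K$ is a path on three vertices it involves the James splitting. Part~(1) is false without the co-$H$ hypothesis (Remark~\ref{rem:sharp}). For arbitrary simply connected spaces we decompose instead the fibre of the map to the cartesian product. The corresponding fibre for polyhedral products is $(\underline{C\Omega X},\underline{\Omega X})^K$, which is the moment-angle complex when each $X_i=\mathbb{C}P^\infty$.

\begin{theorem}[Theorem~\ref{thm:fibre}]
Let $K$ have vertex set $[m]$, let $X_1,\ldots,X_m$ be simply connected CW-complexes, and let $\mathcal{Z}$ be the homotopy fibre of $\uxco\to\prod_{i=1}^mX_i$. Then
\[ \Sigma^\infty\mathcal{Z}\simeq\bigvee_{\{\varnothing\}\neq L\subseteq K}\ \bigvee_{n\in\NN^m}\big(W_{K,L}\wedge(\Omega X)^{\wedge n}\big)^{\vee c'_L(n)}, \]
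where the $c'_L(n)$ are the coefficients of a second specialisation of $M_L$.
\end{theorem}

Theorem~\ref{thm:intromain} computes homology in terms of the complexes $\Pi_{K,L}$, in the manner of Hochster's formula. A polyhedral coproduct of spheres can have homology in infinitely many degrees, but there are only finitely many subcomplexes $L$. This gives the first two parts of the next result.

\begin{theorem}[Theorems~\ref{thm:hochster} and~\ref{thm:universal}]\label{thm:introhomology}
Let $X_1,\ldots,X_m$ be simply connected spheres.
\begin{enumerate}
\item The Poincar\'e series of $\uxco$ over any field is rational.
\item The torsion in $H_*(\uxco;\ZZ)$ has bounded order, and away from finitely many primes $\Sigma\uxco$ is a wedge of spheres.
\item Every finite complex has an iterated suspension which is a stable retract of $(S^2,*)^K_{\mathrm{co}}$ for some $K$.
\end{enumerate}
\end{theorem}

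Theorem~\ref{thm:intromain} is the counterpart of Dobrinskaya's splitting. Parts~(1) and~(2) of Theorem~\ref{thm:introhomology} are counterparts of Backelin's rationality theorem~\cite{Ba} and of~\cite{SV}. The proofs of those results are not used here. We regard $\uxco$ as a space of sections over the cone on $K$, and analyse its cosimplicial model by compactified configuration spaces, as Bendersky and Gitler~\cite{BG} and Arone~\cite{Ar} did for mapping spaces. The stable splittings of mapping spaces due to Snaith~\cite{Sn}, B\"odigheimer~\cite{Bd} and Arone require a number of suspensions which grows with the dimension of the source. The new ingredient, which removes this requirement, is Theorem~\ref{thm:induced}: the symmetric group actions on our configuration spaces are stably induced from the trivial group, and only the spaces $\uS\Pi_{K,L}$ occur in the inducing spectra. Its proof is a geometric analogue of Lazard elimination for free Lie algebras. For the action of Young subgroups on the full partition complex, see~\cite{AB}.

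Polyhedral coproducts are defined in~\cite{AHS} for arbitrary maps $X_i\to A_i$. We treat the case $A_i=*$ only. We also do not know whether one suspension suffices in Theorem~\ref{thm:intromain} when the $X_i$ are merely suspensions (Problem~\ref{prob}).

\section{Basic properties}\label{sec:basic}

Simplicial complexes contain the empty face and may have ghost vertices unless stated otherwise. The input spaces are pointed CW-complexes, and $\simeq$ denotes weak equivalence. In stable statements we identify a pointed space with its suspension spectrum. We take $0\in\NN$, and an empty smash product is $S^0$.

\subsection{A model for the polyhedral coproduct}

Our inductions require spaces to be attached to subsets of $[m]$, rather than only to vertices.

\begin{definition}
A \emph{family} is a finite set $A$ together with a nonempty subset $s(a)\subseteq[m]$, the \emph{support} of $a$, for each $a\in A$. For $\beta\subseteq A$ and $\sigma\subseteq[m]$, let $s(\beta)=\bigcup_{a\in\beta}s(a)$ and $A_\sigma=\{a\in A\mid s(a)\subseteq\sigma\}$. Given pointed spaces $\underline{X}=(X_a)_{a\in A}$, define
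\[ F_K(A;\underline{X})=\holim_{\catK\op}D,\qquad D(\sigma)=\bigvee_{a\in A_\sigma}X_a. \]
\end{definition}

If $A=[m]$ and $s(i)=\{i\}$, this is $\uxco$. We omit $K$, $A$ or $\underline{X}$ from the notation when they are fixed.

Let $N$ be the nerve of $\catK$, whose $\ell$-simplices are chains $x=(\sigma_0\subseteq\cdots\subseteq\sigma_\ell)$. For $\alpha\subseteq[m]$, let $U_\alpha\subseteq N$ be the simplicial subset of chains with $\alpha\subseteq\sigma_0$. Then $U_\alpha\cap U_{\alpha'}=U_{\alpha\cup\alpha'}$, and $U_\alpha$ is contractible if $\alpha\in K$ and empty otherwise.

The homotopy limit $F_K$ is the totalisation of the cosimplicial replacement~\cite[Chapter~XI]{BK}
\[ D_K^\ell=\prod_{x\in N_\ell}D(\sigma_0)=\prod_{x\in N_\ell}\ \bigvee_{\{a\,\mid\, x\in U_{s(a)}\}}X_a. \]
Embedding each wedge in the product, we write a point of $D_K^\ell$ as a tuple of functions $y_a\colon(U_{s(a)})_\ell\to X_a$. The cosimplicial operators act by precomposition. Hence $F_K$ is the space of tuples of unpointed maps
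\[ f=\big(f_a\colon|U_{s(a)}|\to X_a\big)_{a\in A} \]
such that at each point of $|N|$, at most one $f_a$ is defined and takes a value other than the basepoint.

\subsection{Total fibres}

Let $\Psi$ be a functor from $A$-tuples of pointed spaces to pointed spaces. Write $\Psi(\sigma)$ for its value when $X_a$ is replaced by a point for all $a\notin A_\sigma$. For $\tau\subseteq\sigma$ there is a projection $\Psi(\sigma)\to\Psi(\tau)$, which has as a section the inclusion $\Psi(\tau)\to\Psi(\sigma)$. Let $\Theta(\sigma)$ be the total homotopy fibre of the cube $(\Psi(\tau))_{\tau\subseteq\sigma}$ of projections.

\begin{lemma}\label{lem:cube}
Let $T$ be a suspension. A map $T\to\Psi(\sigma)$ whose projection to $\Psi(\sigma\setminus i)$ is null homotopic for all $i\in\sigma$ lifts up to homotopy to $\Theta(\sigma)$. Moreover, if every $\Psi(\tau)$ is simply connected, then so is $\Theta(\sigma)$.
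\end{lemma}

\begin{proof}
The total fibre is obtained by taking homotopy fibres in one direction at a time. The inclusions in one direction commute with the projections in the others, so at every stage the maps involved have sections. If $E\to B$ has a section and homotopy fibre $E'$, then $1\to[T,E']\to[T,E]\to[T,B]\to1$ is exact for every suspension $T$, and $E'$ is connected if $E$ is. Both assertions follow by induction.
\end{proof}

\subsection{Stabilising the homotopy limit}

We use the Eilenberg--Moore theorem in the following form. Let $B_1\to B\leftarrow B_2$ be maps with $B$ simply connected, and let $E$ be a bounded below spectrum. Then the natural map to the totalised cobar construction
\begin{equation}\label{eq:EM}
E\wedge(B_1\times^h_BB_2)_+\longrightarrow\Tot\big(E\wedge(B_1\times B^{\times\bullet}\times B_2)_+\big)
\end{equation}
is an equivalence. The classical case is $E=H\ZZ$; see~\cite{Dw,Bo}. It implies the general case, because for the sphere spectrum the $q$th layer $\Sigma^{-q}(B_1)_+\wedge B^{\wedge q}\wedge(B_2)_+$ of the tower is $(q-1)$-connected, so that $\Tot$ commutes with smashing with $E$.

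\begin{proposition}\label{prop:convergence}
Suppose each $X_a$ is simply connected. Then $F_K$ is simply connected, and for every bounded below spectrum $E$ the natural map
\[ E\wedge(F_K)_+\to\Tot\big(E\wedge(D_K^\bullet)_+\big) \]
is an equivalence.
\end{proposition}

\begin{proof}
Call a cosimplicial space \emph{convergent} if it has the second property. A product of two convergent cosimplicial spaces is convergent. Indeed, the totalisation of the diagonal of a bicosimplicial spectrum can be computed one variable at a time, and the factor in the other variable can be absorbed into $E$.

We induct on the number of faces. If $K$ is the simplex $\Delta^\sigma$ on a possibly empty set $\sigma$, then $F_K\simeq D(\sigma)$. Appending $\sigma$ to chains gives an extra codegeneracy on the coaugmented object $D(\sigma)\to D_K^\bullet$, which proves convergence.

Otherwise, choose a maximal face $\sigma$ and let $K'=K\setminus\{\sigma\}$. The nerve of $\catK$ is the union of the nerves for $K'$ and $\Delta^\sigma$ along the nerve for $\partial\Delta^\sigma$. Hence $D_K^\ell$ is the pullback of the projections
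\[ D^\ell_{K'}\longrightarrow D^\ell_{\partial\Delta^\sigma}\longleftarrow D^\ell_{\Delta^\sigma}. \]
This is a homotopy pullback, and so is its totalisation. The homotopy fibre of $F_K\to F_{K'}$ is therefore the total fibre of $(D(\tau))_{\tau\subseteq\sigma}$, so $F_K$ is simply connected by Lemma~\ref{lem:cube} and induction.

The spaces $D^\ell_{\partial\Delta^\sigma}$ and $F_{\partial\Delta^\sigma}$ are simply connected, so~\eqref{eq:EM} applies to each $D_K^\ell$ and to $F_K$. After exchanging the two totalisations, convergence of $D_K^\bullet$ follows from that of the products $D^\bullet_{K'}\times(D^\bullet_{\partial\Delta^\sigma})^{\times q}\times D^\bullet_{\Delta^\sigma}$ for $q\geq0$. These are convergent by induction.
\end{proof}

\section{Preliminary results}\label{sec:prelim}

\subsection{Configuration spaces}

For a family $A$, define
\[ C(A)=\Big\{p\in\prod_{a\in A}|U_{s(a)}|\ \Big|\ p_a\neq p_b\text{ for }a\neq b\Big\}, \]
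and let $P(A)$ be its one-point compactification. Thus $P(A)$ is the quotient of $\prod_a|U_{s(a)}|$ by the fat diagonal, where collapsing the empty set adds a disjoint basepoint. It is the realisation of a pointed simplicial set $P_\bullet(A)$. The $\ell$-simplices other than the basepoint are the injections $x\colon A\to N_\ell$ with $x(a)\in U_{s(a)}$ for all $a$. The group $G(A)$ of support-preserving permutations of $A$ acts freely on these simplices.

A partition of $A$ is \emph{admissible} if $s(\beta)\in K$ for every block $\beta$. Let $\Pi(A)$ be the order complex of the poset of admissible partitions other than the partition $\hat0$ into singletons. We regard $\calF(L)$ as a family in which each face is its own support, so that $\Pi(\calF(L))=\Pi_{K,L}$.

\begin{lemma}\label{lem:partition}
If some support of $A$ is not a face of $K$, then $P(A)$ is a point. Otherwise $P(A)\simeq\uS\Pi(A)$, and this has dimension at most $|A|-1$ when $A\neq\varnothing$. In both cases the reduced Euler characteristic is
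\[ \widetilde\chi(P(A))=(-1)^{|A|}\sum_{\pi\text{ admissible}}(-1)^{|\pi|}\prod_{\beta\in\pi}(|\beta|-1)!. \]
\end{lemma}

\begin{proof}
Let $\Delta_\pi\subseteq\prod_a|U_{s(a)}|$ consist of the tuples which are constant on the blocks of $\pi$. Then $\Delta_\pi\cong\prod_{\beta\in\pi}|U_{s(\beta)}|$ is contractible if $\pi$ is admissible and empty otherwise, and $\Delta_\pi\cap\Delta_{\pi'}=\Delta_{\pi\vee\pi'}$. The fat diagonal $\bigcup_{\pi\neq\hat0}\Delta_\pi$ is the homotopy colimit of these subspaces, so it is equivalent to $\Pi(A)$. This identifies $P(A)$. The last formula follows by M\"obius inversion in the lattice of partitions, where $\mu(\hat0,\pi)=\prod_{\beta\in\pi}(-1)^{|\beta|-1}(|\beta|-1)!$.
\end{proof}

\subsection{Eliminating points with a common support}

Suppose that $A=B\sqcup R$, where $B$ has $k\geq1$ elements, all with the same support $\alpha$. For $T\subseteq R$, let $R^T$ be the family obtained from $R$ by replacing $s(c)$ with $s(c)\cup\alpha$ for each $c\in T$. If $T'\subseteq T$, then $C(R^T)$ is closed in $C(R^{T'})$, so $P(R^T)\subseteq P(R^{T'})$.

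An \emph{arrangement} of a set $B'$ is a tuple $w=(w_c)_{c\in R}$ of possibly empty ordered lists which together contain each element of $B'$ exactly once. Let $T(w)=\{c\in R\mid w_c\neq\varnothing\}$. Let $S^B$ be the one-point compactification of $(0,1)^B$, and define
\[ E=\bigvee_wS^B\wedge P(R^{T(w)}), \]
where $w$ runs over the arrangements of $B$. The group $\Sym(B)\times G(R)$ acts on $E$ by relabelling.

\begin{lemma}\label{lem:eliminate}
Suppose $\alpha\in K$. There is a stable map $\kappa\colon P(A)\to E$ which commutes with $\Sym(B)\times G(R)$ in the stable homotopy category, and a long exact sequence
\[ \cdots\to\rH_q(P(A))\xrightarrow{\kappa_*}\bigoplus_w\rH_{q-k}(P(R^{T(w)}))\xrightarrow{\partial}\bigoplus_{(b,v)}\rH_{q-k}(P(R^{T(v)}))\to\cdots, \]
where $b\in B$ and $v$ is an arrangement of $B\setminus b$. If $v$ is obtained from $w$ by deleting $b$ from the front of a list, the component of $\partial$ from $w$ to $(b,v)$ is induced by the inclusion, up to a sign depending only on $w$ and $b$. All other components are zero.
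\end{lemma}

\begin{proof}
We first move the points indexed by $B$ onto a star-shaped graph. Form $N'$ from $|N|$ by attaching a cone on $|U_\alpha|$ with a new vertex $o$. For $u\in|U_\alpha|$, let $[o,u]$ be the cone line ending at $u$. Let $\Gamma\subseteq(N')^A$ consist of the tuples $p$ such that:
\begin{itemize}
\item $p_c\in|U_{s(c)}|$ for each $c\in R$;
\item for each $b\in B$, either $p_b=o$, or $p_b\in[o,p_c]$ for some $c\in R$ with $p_c\in|U_\alpha|$.
\end{itemize}
Let $\Gamma_\pi\subseteq\Gamma$ consist of the tuples which are constant on the blocks of $\pi$. These are compact semialgebraic sets, so they and the strata below can be triangulated compatibly.

Slide the points indexed by blocks contained in $B$ along their cone lines to $o$. This deformation retracts $\Gamma_\pi$ onto $\prod_\beta|U_{s(\beta)}|$, where $\beta$ runs over the blocks meeting $R$. Here we use that the cone meets $|N|$ exactly in $|U_\alpha|$. As $\alpha\in K$, it follows that $\Gamma_\pi$ is contractible if $\pi$ is admissible and empty otherwise.

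Since $|U_\alpha|$ is contractible, there is a retraction $N'\to|N|$ taking the cone into $|U_\alpha|$. It induces an equivariant map $\Gamma\to\prod_a|U_{s(a)}|$ which restricts to an equivalence $\Gamma_\pi\to\Delta_\pi$ for every $\pi$. By the Mayer--Vietoris sequence, the map
\begin{equation}\label{eq:star}
\Gamma\Big/\bigcup_{\pi\neq\hat0}\Gamma_\pi\longrightarrow P(A)
\end{equation}
is a homology isomorphism, and hence a stable equivalence.

The source of~\eqref{eq:star} is the one-point compactification of the space $\Gamma^\circ$ of tuples in $\Gamma$ with distinct coordinates. We stratify it in the usual way for configurations on a graph (compare~\cite{BCGY}). For $p\in\Gamma^\circ$, the lines $[o,p_c]$ meet only at $o$. At most one $p_b$ is equal to $o$, and each of the others lies in the interior of a unique line. Reading each line outwards from $o$ gives either an arrangement $w$ of $B$ or a pair $(b,v)$. The corresponding strata are
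\[ \Gamma_w\cong e_w\times C(R^{T(w)}),\qquad \Gamma_{b,v}\cong e_{b,v}\times C(R^{T(v)}). \]
Here $e_w$ and $e_{b,v}$ are the open convex cells in $[0,1)^B$, of dimensions $k$ and $k-1$, which record the cone coordinates of the points indexed by $B$.

The strata $\Gamma_w$ are open in $\Gamma^\circ$, and the complement of their union is the topological disjoint union of the $\Gamma_{b,v}$. The collapse map from $S^B$ to the one-point compactification of $e_w$ is an equivalence, compatible with relabelling. Thus the inverse of~\eqref{eq:star}, followed by the collapse onto the open strata, defines $\kappa$. The long exact sequence is that of this decomposition into an open set and its complement.

The stratum $\Gamma_{b,v}$ can meet the closure of $\Gamma_w$ only if $v$ is obtained from $w$ by deleting $b$ from the front of a list. In that case the closure of $\Gamma_w$ in $\Gamma_w\cup\Gamma_{b,v}$ is $(e_w\cup e_{b,v})\times C(R^{T(w)})$, and $e_w\cup e_{b,v}$ is a closed half-space with boundary $e_{b,v}$. The boundary map of this product is the identity up to sign. The description of $\partial$ follows by naturality for closed inclusions.
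\end{proof}

\subsection{The action of the symmetric groups}

Let a finite group $G$ act on an object $P$ of the stable homotopy category. We say that $P$ is \emph{$G$-induced from $Q$} if there is a map $\iota\colon Q\to P$ such that the maps $g\iota$ together give an equivalence $\bigvee_{g\in G}Q\to P$. Projection onto the summand indexed by $1$ is then a map $\rho\colon P\to Q$ with
\begin{equation}\label{eq:rho}
\rho\iota=1,\qquad \rho g\iota=0\quad\text{for }g\neq1.
\end{equation}
For a subgroup $H$, it follows that $P$ is $H$-induced from $Q^{\vee[G:H]}$. Note also that if $G$ freely permutes the summands of a wedge decomposition of $P$, then $P$ is $G$-induced from the wedge of one summand from each orbit.

\begin{theorem}\label{thm:induced}
For every family $A$ there are integers $d_L(A)\geq0$, indexed by the simplicial complexes $L$ on $[m]$ and independent of $K$, such that $P(A)$ is $G(A)$-induced from
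\[ Q(A)=\bigvee_{L\subseteq K}\big(\Sigma^{|A|-r(L)}P(\calF(L))\big)^{\vee d_L(A)}. \]
If $A\neq\varnothing$, then $d_L(A)=0$ unless $1\leq r(L)\leq|A|$.
\end{theorem}

\begin{proof}
We induct on $|A|$, making all combinatorial choices independently of $K$. Since $P(\calF(L))$ is a point when $L\not\subseteq K$, the wedge may be taken over all $L$.

\smallskip
\emph{Case 1: the supports are distinct and none contains another.} Then $A\cong\calF(L)$ for a unique $L$ and $G(A)$ is trivial, so there is nothing to prove. This includes $A=\varnothing$.

\smallskip
\emph{Case 2: the supports are distinct and $\alpha=s(b)\subsetneq s(c_0)$ for some $b,c_0\in A$.} Again $G(A)$ is trivial. Take $B=\{b\}$ and $R=A\setminus B$. We claim that there is a stable equivalence
\[ P(A)\simeq\bigvee_{c\in R\setminus c_0}\Sigma P(R^{\{c\}}). \]
If $\alpha\notin K$, both sides are points. Otherwise apply Lemma~\ref{lem:eliminate}. The arrangements of $B$ correspond to the elements $c\in R$, and the target of $\partial$ is $\rH_*(P(R))$. As $R^{\{c_0\}}=R$, the map $\partial$ is an isomorphism on the summand for $c_0$. So $\kappa$, followed by the projection onto the other summands, is an equivalence. The claim and the inductive hypothesis give the result, with $d_L(A)=\sum_{c\neq c_0}|G(R^{\{c\}})|\,d_L(R^{\{c\}})$.

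\smallskip
\emph{Case 3: some support $\alpha$ is repeated.} Take $B=s^{-1}(\alpha)$ and $R=A\setminus B$, so that $k=|B|\geq2$ and $G(A)=\Sym(B)\times G(R)$. Choose a set $\mathcal{T}$ of representatives for the $G(R)$-orbits of nonempty subsets of $R$, and choose $c_T\in T$ for each $T\in\mathcal{T}$. The stabiliser $G_T$ of $T$ in $G(R)$ is a subgroup of $G(R^T)$. By induction, $P(R^T)$ is $G_T$-induced from $Q_T=Q(R^T)^{\vee[G(R^T):G_T]}$. It suffices to show that $P(A)$ is $G(A)$-induced from
\begin{equation}\label{eq:recursion}
\bigvee_{T\in\mathcal{T},\ 2\leq|T|\leq k}\big(\Sigma^kQ_T\big)^{\vee\binom{k-2}{|T|-2}}.
\end{equation}
If $\alpha\notin K$, then $P(A)$ and all the $Q_T$ are trivial, so assume $\alpha\in K$.

An element $g\in G(R)$ carries $P(R^T)$ to $P(R^{gT})$. Write $gQ_T$ for the image of the summand $Q_T$. For each nonempty $T'\subseteq R$ we obtain a decomposition
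\begin{equation}\label{eq:pieces}
P(R^{T'})\simeq\bigvee_{T\in\mathcal{T},\ gT=T'}gQ_T.
\end{equation}
Hence $E$ is a wedge of summands $S^B\wedge gQ_T$, indexed by the triples $(T,g,w)$ with $T(w)=gT$. The group $G(A)$ permutes these summands freely, since $G(R)$ acts on $g$ by translation and $\Sym(B)$ acts freely on arrangements. Each triple has a distinguished nonempty list, namely $w_{gc_T}$. Write
\[ E\simeq E'\vee E'', \]
where $E'$ collects the summands whose distinguished list has length at least $2$, and $E''$ those where it has length $1$. This decomposition is preserved by $G(A)$.

We claim that $\partial$ restricts to an isomorphism from $H_*(E')$ to its target. The map $\partial$ takes the summand for $w$ to summands with $T(v)\subseteq T(w)$. So it is enough to treat, for each $T'$, the components with $T(v)=T(w)=T'$. As $k\geq2$, only nonempty $T'$ occur in the source or the target. These components are $0$ or $\pm1$ times the identity of $\rH_*(P(R^{T'}))$, so they respect~\eqref{eq:pieces}. Fix a summand $gQ_T$ and let $c=gc_T$. On its homology, $\partial$ is given by an integer matrix whose columns and rows are indexed respectively by
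\[ \{w\mid T(w)=T',\ |w_c|\geq2\}\qquad\text{and}\qquad\{(b,v)\mid T(v)=T'\}. \]
Deleting the first element of $w_c$ is a bijection between these sets. The corresponding entries are $\pm1$ and have $|v_c|=|w_c|-1$. Every other nonzero entry has $|v_c|=|w_c|$. The matrix is therefore triangular with respect to the length of the list indexed by $c$, with diagonal entries $\pm1$. This proves the claim.

By Lemma~\ref{lem:eliminate}, $\kappa_*$ identifies $\rH_*(P(A))$ with $\ker\partial$, and the claim shows that $\ker\partial$ projects isomorphically onto $H_*(E'')$. So $P(A)\to E\to E''$ is a stable equivalence which commutes with $G(A)$. An orbit of summands of $E''$ is determined by $T$ and by the lengths of the lists in a representative with $g=1$. These lengths are positive for $c\in T$, they add up to $k$, and the length at $c_T$ is $1$. There are $\binom{k-2}{|T|-2}$ such choices if $2\leq|T|\leq k$, and none otherwise. This gives~\eqref{eq:recursion}.
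\end{proof}

\subsection{Multiplicities}\label{sec:mult}

For $n\in\NN^A$, let $A(n)$ be the family of pairs $(a,j)$ with $a\in A$ and $1\leq j\leq n_a$, where $(a,j)$ has support $s(a)$. The group $\Sn=\prod_a\mathfrak{S}_{n_a}$, of order $n!=\prod_an_a!$, is a subgroup of $G(A(n))$. Set $c_L(n)=[G(A(n)):\Sn]\,d_L(A(n))$. By Theorem~\ref{thm:induced}, $P(A(n))$ is $\Sn$-induced from
\[ Q_n=\bigvee_{L\subseteq K}\big(\Sigma^{|n|-r(L)}P(\calF(L))\big)^{\vee c_L(n)}. \]
Fix maps $\iota_n$ and $\rho_n$ as in~\eqref{eq:rho}. By Lemma~\ref{lem:partition},
\begin{equation}\label{eq:DQ}
\Sigma^{|n|}\DD Q_n\simeq\bigvee_{L\subseteq K}W_{K,L}^{\vee c_L(n)}.
\end{equation}

\begin{proposition}\label{prop:mult}
The series $\sum_{n\in\NN^A}c_L(n)t^n$ is obtained from $M_L$ by substituting $z_\sigma=1-\sum_{a\in A_\sigma}t_a$.
\end{proposition}

\begin{proof}
These series are independent of $K$, so it is enough to show that they satisfy~\eqref{eq:M} for all $K$. We have $\widetilde\chi(P(A(n)))=n!\,\widetilde\chi(Q_n)$, and $\widetilde\chi(P(\calF(L)))=(-1)^{r(L)}e(K,L)$ by Lemma~\ref{lem:partition}. Therefore
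\[ \sum_{L\subseteq K}e(K,L)\sum_nc_L(n)t^n=\sum_n(-1)^{|n|}\,\widetilde\chi(P(A(n)))\frac{t^n}{n!}. \]
Let $\lambda_\alpha=\sum(|n|-1)!\,t^n/n!$, summed over the nonzero $n$ with $s(A(n))=\alpha$. By Lemma~\ref{lem:partition} and the exponential formula, the right-hand side is $\exp(-\sum_{\alpha\in K}\lambda_\alpha)$. On the other hand, $\log z_\sigma=-\sum_{\alpha\subseteq\sigma}\lambda_\alpha$, where $z_\varnothing=1$. Inclusion--exclusion gives
\[ -\sum_{\alpha\in K}\lambda_\alpha=\sum_{\alpha\in K}\sum_{\sigma\subseteq\alpha}(-1)^{|\alpha|-|\sigma|}\log z_\sigma=\sum_{\sigma\in K}\mu_K(\sigma)\log z_\sigma. \qedhere \]
\end{proof}

\section{Suspensions of polyhedral coproducts}\label{sec:suspensions}

\subsection{A general stable decomposition}

Let $A$ be a family, let each $X_a$ be a simply connected co-$H$-space, and write $F=F_K(A;\underline{X})$. For $n\in\NN^A$ and each $a$ with $n_a\geq1$, choose an iterated comultiplication $X_a\to X_a^{\vee n_a}$, taking the identity if $n_a=1$. Its components $\nu_{a,j}\colon X_a\to X_a$ are homotopic to the identity, and at each point of $X_a$ at most one of them takes a value other than the basepoint. Define
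\[ h_n\colon F_+\wedge P(A(n))\to X^{\wedge n},\qquad h_n(f,p)=\bigwedge_{(a,j)\in A(n)}\nu_{a,j}\big(f_a(p_{a,j})\big). \]
To see that this is well defined, suppose that $p_{a,j}=p_{a',j'}$ for two different indices. If $a\neq a'$, one of the two corresponding factors is the basepoint by the description of $F$. If $a=a'$, the same is true by the choice of the $\nu_{a,j}$.

We also write $h_n$ for the adjoint stable map $F_+\to\DD P(A(n))\wedge X^{\wedge n}$, and we set
\[ \bar h_n=(\DD\iota_n\wedge1)\circ h_n\colon F_+\to\DD Q_n\wedge X^{\wedge n}. \]
The dimension bound in Lemma~\ref{lem:partition} shows that
\begin{equation}\label{eq:connectivity}
\DD Q_n\wedge X^{\wedge n}\text{ is $|n|$-connected for }n\neq0.
\end{equation}
In particular, the wedge and the product of these spectra agree.

\begin{theorem}\label{thm:stable}
If each $X_a$ is a simply connected co-$H$-space, then the map
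\[ \bar h=(\bar h_n)\colon\Sigma^\infty F_K(A;\underline{X})_+\longrightarrow\prod_{n\in\NN^A}\DD Q_n\wedge X^{\wedge n} \]
is an equivalence. The factor for $n=0$ corresponds to the disjoint basepoint.
\end{theorem}

\begin{proof}
Both sides are connective, so it suffices to show that $\bar h$ is an isomorphism on homology with coefficients in any field $\kk$. Let $I_{n,\bullet}$ be the reduced simplicial vector space spanned by $P_\bullet(A(n))$. Let $J_{n,\bullet}$ be the simplicial vector space which corresponds under the Dold--Kan equivalence to $H_*(Q_n)$ with zero differential. A choice of cycles gives a map $J_{n,\bullet}\to I_{n,\bullet}$ which induces $(\iota_n)_*$.

The formula for $h_n$ makes sense in each cosimplicial degree:
\[ h_n^\ell\colon(D_K^\ell)_+\wedge P_\ell(A(n))\to X^{\wedge n},\qquad h_n^\ell(y,x)=\bigwedge_{(a,j)}\nu_{a,j}\big(y_a(x(a,j))\big). \]
The adjoints of these maps are cosimplicial, and they give $h_n$ on totalisation. We obtain maps of cosimplicial $H\kk$-modules
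\[ H\kk\wedge(D_K^\bullet)_+\to\prod_n\Hom_\kk(I_{n,\bullet},H\kk\wedge X^{\wedge n})\to\prod_n\Hom_\kk(J_{n,\bullet},H\kk\wedge X^{\wedge n}). \]
By Proposition~\ref{prop:convergence}, the totalisation of the composite induces $\bar h_*$ on homotopy groups. A map of cosimplicial spectra which is an isomorphism on the $E_2$-page of the Bousfield--Kan spectral sequence is an equivalence on totalisations. So it suffices to prove that, for each $q$, the map of cosimplicial vector spaces
\begin{equation}\label{eq:E1}
H_q(D_K^\bullet)\longrightarrow\prod_n\Hom_\kk\big(J_{n,\bullet},\rH_q(X^{\wedge n})\big)
\end{equation}
is a quasi-isomorphism. Only the finitely many $n$ with $2|n|\leq q$ contribute.

By the K\"unneth theorem,
\[ H_*(D_K^\ell)\cong\bigotimes_{\xi\in N_\ell}\Big(\kk\oplus\bigoplus_{\{a\,\mid\,\xi\in U_{s(a)}\}}\rH_*(X_a)\Big). \]
Expanding this gives one summand for each way of labelling some of the simplices $\xi\in N_\ell$ by elements $a$ with $\xi\in U_{s(a)}$. The labellings which use each $a$ exactly $n_a$ times are the $\Sn$-orbits of non-basepoint simplices $x\in P_\ell(A(n))$, and these orbits are free. The projection onto the summand for $x$ is induced by the map $y\mapsto\bigwedge y_a(x(a,j))$, which is homotopic to $h_n^\ell(-,x)$. Changing $x$ within its orbit permutes the smash factors. Hence the maps $h_n^\bullet$ induce an isomorphism of cosimplicial vector spaces
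\[ H_q(D_K^\bullet)\cong\prod_n\Hom_{\kk\Sn}\big(I_{n,\bullet},\rH_q(X^{\wedge n})\big). \]

Since $P(A(n))$ is $\Sn$-induced from $Q_n$, the map $\kk\Sn\otimes J_{n,\bullet}\to I_{n,\bullet}$ is a quasi-isomorphism. The associated unnormalised chain complexes are bounded below complexes of free $\kk\Sn$-modules, so it is a chain homotopy equivalence over $\kk\Sn$. Applying $\Hom_{\kk\Sn}(-,\rH_q(X^{\wedge n}))$ gives the $n$th factor of~\eqref{eq:E1}, which is therefore a quasi-isomorphism.
\end{proof}

\subsection{Decompositions after a single suspension}

To desuspend Theorem~\ref{thm:stable}, we construct maps in the opposite direction. They factor through highly connected spaces, where the Freudenthal theorem is available.

Let $B$ be a nonempty family, equipped with simply connected spaces $X_b$. For $b\in B$, let $\varepsilon_b$ be the self-map of $F(B)$ which replaces $f_b$ by the constant map at the basepoint. These are commuting idempotents, and the image of $\varepsilon_b$ is $F(B\setminus b)$. Let
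\[ \widehat F(B)=F(B)\Big/\bigcup_{b\in B}F(B\setminus b), \]
where the quotient is formed after passing to singular complexes. The following is a standard argument with retractions; compare~\cite{IK}.

\begin{lemma}\label{lem:top}
The quotient map restricts to an isomorphism $\bigcap_b\ker(\varepsilon_b)_*\to\rH_*(\widehat F(B))$. The inverse isomorphism is induced by a map $\theta\colon\Sigma\widehat F(B)\to\Sigma F(B)$.
\end{lemma}

\begin{proof}
Commuting idempotents split the singular chain complex of $F(B)$ into summands indexed by the subsets $J\subseteq B$. On the summand for $J$, the map $\varepsilon_b$ is zero if $b\in J$ and the identity otherwise. For $J\neq\varnothing$, the composite $F(B)\to F(J)\to\widehat F(J)$ maps this summand isomorphically onto the reduced chains of $\widehat F(J)$ and annihilates the others. Taking $J=B$ proves the first assertion. Adding the suspensions of these composites gives a homology isomorphism $\Sigma F(B)\to\bigvee_{J\neq\varnothing}\Sigma\widehat F(J)$ of simply connected spaces. Let $\theta$ be the restriction of its inverse to the summand $J=B$.
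\end{proof}

For $0\neq n\in\NN^A$, define
\[ V_n=\bigvee_{L\subseteq K,\ 1\leq r(L)\leq|n|}\big(\Sigma^{|n|-r(L)}V_{K,L}\big)^{\vee c_L(n)}. \]
This is a finite complex of dimension at most $2|n|$. By~\eqref{eq:DQ}, we may identify its suspension spectrum with $\DD Q_n\wedge S^{2|n|}$.

\begin{theorem}\label{thm:unstable}
If $X_a=S^2\wedge Z_a$ for pointed CW-complexes $Z_a$, then
\[ \Sigma F_K(A;\underline{X})\simeq\bigvee_{0\neq n\in\NN^A}\Sigma V_n\wedge Z^{\wedge n}. \]
\end{theorem}

\begin{proof}
Fix $n\neq0$ and let $B=A(n)$. We construct a map $g_n\colon\Sigma V_n\wedge Z^{\wedge n}\to\Sigma F(A;\underline{X})$.

First attach the space $S^2$ to every element of $B$, and apply Theorem~\ref{thm:stable} to $F(B;S^2)$. For $u\in\NN^B$, the composite $h_u\varepsilon_b$ equals $h_u$ if $u_b=0$, and is constant otherwise. By Lemma~\ref{lem:top}, the maps $\bar h_u$ with all $u_b\geq1$ therefore give a stable equivalence from $\widehat F(B;S^2)$ to the product of their targets. This has two consequences. By~\eqref{eq:connectivity}, the simply connected space $\Sigma\widehat F(B;S^2)$ is $(|n|+1)$-connected. Also, for $\mathbf{1}=(1,\ldots,1)$ the map $\iota_{\mathbf1}$ is an equivalence, so
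\[ h_{\mathbf1}\colon\widehat F(B;S^2)\to\DD P(B)\wedge S^{2|n|} \]
has a stable section. Precompose this section with $\DD\rho_n\wedge1$. Since $\dim\Sigma V_n\leq2|n|+1$, the Freudenthal theorem shows that the resulting stable map is represented by a map of spaces
\[ \gamma\colon\Sigma V_n\to\Sigma\widehat F(B;S^2). \]

Now attach $X_a$ to $(a,j)\in B$. The formula $(f,z)\mapsto(f_b\wedge z_b)_{b\in B}$ defines a map
\[ \omega\colon\widehat F(B;S^2)\wedge Z^{\wedge n}\to\widehat F(B;\underline{X}), \]
and $h_{\mathbf1}\omega=h_{\mathbf1}\wedge1$ under the identification $S^{2|n|}\wedge Z^{\wedge n}=X^{\wedge n}$. Let
\[ g_n'=\theta\circ\Sigma\omega\circ(\gamma\wedge1)\colon\Sigma V_n\wedge Z^{\wedge n}\to\Sigma F(B;\underline{X}). \]
Suppressing the suspension isomorphism, in integral homology we have
\begin{equation}\label{eq:gprime}
(h_{\mathbf1})_*(g_n')_*=(\DD\rho_n\wedge1)_*,\qquad(\varepsilon_b)_*(g_n')_*=0\quad\text{for all }b\in B.
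\end{equation}
The fold maps $X_a^{\vee n_a}\to X_a$ induce a map $\nabla\colon F(B;\underline{X})\to F(A;\underline{X})$. Set $g_n=\Sigma\nabla\circ g_n'$.

We next compute $\bar h_{n'}g_n$ in homology for $n'\in\NN^A$. The pairing $(f,p)\mapsto h_{n'}(\nabla f,p)$ is a map into
\[ \bigwedge_{(a,j)\in A(n')}X_a^{\vee n_a}=\bigvee_\phi X^{\wedge n'} \]
followed by the fold map. Here $\phi$ runs over the functions $A(n')\to B$ which preserve the first coordinate. Stably, we therefore have $h_{n'}\nabla=\sum_\phi h^\phi$, where
\[ h^\phi(f,p)=\bigwedge_{(a,j)\in A(n')}\nu_{a,j}\big(f_{\phi(a,j)}(p_{a,j})\big). \]
If $b$ is not in the image of $\phi$, then $h^\phi=h^\phi\varepsilon_b$, so $h^\phi_*(g_n')_*=0$ by~\eqref{eq:gprime}. Hence $(\bar h_{n'}g_n)_*=0$ unless $n'_a\geq n_a$ for all $a$.

If $n'=n$, the surjections $\phi$ are the elements of $\Sn$. For such $\phi$, the pairing $(f,p)\mapsto\bigwedge_bf_{\phi(b)}(p_b)$ is already well defined on $P(B)$, and $h^\phi$ is its composite with $\bigwedge\nu_{a,j}\simeq1$. Thus $h^\phi\simeq(\DD\phi\wedge\tau_\phi)h_{\mathbf1}$, where $\tau_\phi$ permutes the factors of $X^{\wedge n}$. By~\eqref{eq:gprime} and~\eqref{eq:rho},
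\[ (\bar h_ng_n)_*=\sum_{\phi\in\Sn}\big(\DD(\rho_n\phi\iota_n)\wedge\tau_\phi\big)_*=1. \]

Let $g$ be the wedge sum of the maps $g_n$. We have shown that $\bar h_*g_*$ is triangular with identity maps on the diagonal. By~\eqref{eq:connectivity} only finitely many $n$ occur in each degree, so it is an isomorphism. Theorem~\ref{thm:stable} now implies that $g$ is a homology isomorphism. Its source and target are simply connected, so it is an equivalence.
\end{proof}

\subsection{Suspension decompositions of \texorpdfstring{$\uxco$}{(X,*)co}}

We now specialise to the family $A=[m]$ with $s(i)=\{i\}$.

\begin{theorem}\label{thm:main}
Let $K$ be a simplicial complex on $[m]$. The coefficient of $t^n$ in $M_L$ at $z_\sigma=1-\sum_{i\in\sigma}t_i$ is the integer $c_L(n)\geq0$. If each $X_i$ is a simply connected co-$H$-space and $Y_i=\Sigma^{-1}\Sigma^\infty X_i$, then
\[ \Sigma^\infty\uxco\simeq\bigvee_{\{\varnothing\}\neq L\subseteq K}\ \bigvee_{n\in\NN^m}\big(W_{K,L}\wedge Y^{\wedge n}\big)^{\vee c_L(n)}. \]
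If $X_i=\Sigma^2Z_i$ for all $i$, then
\[ \Sigma\uxco\simeq\bigvee_{\{\varnothing\}\neq L\subseteq K}\ \bigvee_{|n|\geq r(L)}\big(\Sigma^{|n|-r(L)+1}V_{K,L}\wedge Z^{\wedge n}\big)^{\vee c_L(n)}. \]
\end{theorem}

\begin{proof}
The first assertion is Proposition~\ref{prop:mult}. The second follows from Theorem~\ref{thm:stable} and~\eqref{eq:DQ}, since $X^{\wedge n}\simeq\Sigma^{|n|}Y^{\wedge n}$. The third is Theorem~\ref{thm:unstable}.
\end{proof}

\begin{example}[Graphs]\label{ex:graphs}
Suppose $\dim K\leq1$, and put $u_i=t_i/(1-t_i)$. Let $L\subseteq K$ have set of isolated vertices $I$. An admissible partition of $\calF(L)$ can only pair off adjacent vertices of $K_I$, so $\Pi_{K,L}$ is the barycentric subdivision of the matching complex of $K_I$. We claim that $M_L$ specialises to $0$ if some component of $L$ is a single edge, and otherwise to
\[ \prod_{\{i\}\in L}t_i\,u_i^{\max(\deg_L(i)-1,\,0)}. \]
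Indeed, $1-t_i-t_j=(1-t_i)(1-t_j)(1-u_iu_j)$, so the right-hand side of~\eqref{eq:M} is
\[ \prod_{\{i\}\in K}(1-t_i)\prod_{\{i,j\}\in K,\ i<j}(1-u_iu_j)=\sum_S(-1)^{|S|}\prod_{\deg_S(i)>0}t_iu_i^{\deg_S(i)-1}\prod_{\deg_S(i)=0}(1-t_i), \]
where $S$ runs over the sets of edges and $i$ over the vertices of $K$. Expand the last product as a sum over sets $J$ of vertices. To the pair $(S,J)$ associate the graph $L$ obtained from $S\cup J$ by deleting the edges which are components, while keeping their endpoints. The deleted edges form an arbitrary matching of $K_I$, and the signs of the terms giving $L$ add up to $e(K,L)$. So the stated values solve~\eqref{eq:M} for all graphs.

If $X_i=\Sigma Y_i$ with $Y_i$ connected, then by the James splitting a factor $u_i$ contributes a smash factor $\Omega X_i$. For the path with edges $\{1,2\}$ and $\{2,3\}$, we obtain a stable equivalence
\[ \uxco\simeq X_1\vee X_2\vee X_3\vee\big(X_1\wedge X_3\wedge(\Omega X_2)_+\big). \]
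Writing $Y=Y_1\wedge Y_2\wedge Y_3$, the thin product of $X_1$, $X_2$ and $X_3$ is stably equivalent to
\[ \bigvee_{i=1}^3X_i\ \vee\ (\Sigma^2Y)^{\vee2}\ \vee\ \bigvee_{i=1}^3(\Sigma^2Y\wedge\Omega X_i)\ \vee\ (\Sigma^3Y\wedge\Omega X_1\wedge\Omega X_2\wedge\Omega X_3). \]
\end{example}

\begin{remark}\label{rem:sharp}
The co-$H$ hypothesis cannot be dropped. Let $K$ be the path above, with $X_1=X_3=S^2$ and $X_2=\mathbb{C}P^\infty$. Then $\uxco$ is the homotopy pullback of $X_1\vee X_2\to X_2\leftarrow X_2\vee X_3$. It fibres over $\mathbb{C}P^\infty$ with finite fibre $(S^2\wedge S^1_+)^{\times2}$, so its Betti numbers are bounded. The wedge in Theorem~\ref{thm:main} contains a suspension of $\mathbb{C}P^\infty\wedge\mathbb{C}P^\infty$, whose Betti numbers are unbounded.
\end{remark}

\begin{problem}\label{prob}
If each $X_i$ is the suspension of a connected space, is the stable decomposition in Theorem~\ref{thm:main} realised after a single suspension?
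\end{problem}

\subsection{The fibre of the map to the product}

Let $X_1,\ldots,X_m$ be arbitrary simply connected CW-complexes, and let $\Phi(\sigma)$ be the homotopy fibre of $\bigvee_{i\in\sigma}X_i\to\prod_{i\in\sigma}X_i$. By a theorem of Porter~\cite[Theorem~1]{P} (see also~\cite[Theorem~3.1]{AHS}), there is an equivalence
\begin{equation}\label{eq:porter}
\Phi(\sigma)\simeq\bigvee_{I\subseteq\sigma,\ |I|\geq2}T_I,\qquad T_I=\Big(\Sigma\bigwedge_{i\in I}\Omega X_i\Big)^{\vee(|I|-1)},
\end{equation}
which is natural up to homotopy in the spaces $X_i$.

\begin{theorem}\label{thm:fibre}
Let $K$ be a simplicial complex on $[m]$ with no ghost vertices, and let $X_1,\ldots,X_m$ be simply connected CW-complexes. Let $\mathcal{Z}$ be the homotopy fibre of the map $\uxco\to\prod_{i=1}^mX_i$ induced by the inclusion of the vertices in $K$. Then
\[ \Sigma^\infty\mathcal{Z}\simeq\bigvee_{\{\varnothing\}\neq L\subseteq K}\ \bigvee_{n\in\NN^m}\big(W_{K,L}\wedge(\Omega X)^{\wedge n}\big)^{\vee c'_L(n)}, \]
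where $c'_L(n)$ is the coefficient of $t^n$ in $M_L$ after substituting
\[ z_\sigma=1-\sum_{I\subseteq\sigma,\ |I|\geq2}(|I|-1)\prod_{i\in I}t_i. \]
If each $\Omega X_i$ is homotopy equivalent to a suspension, as it is for $X_i=\mathbb{C}P^\infty$, then the decomposition is realised after a single suspension.
\end{theorem}

\begin{proof}
The homotopy limit of $\sigma\mapsto\prod_{i\in\sigma}X_i$ is $\prod_i\mathrm{Map}(|U_{\{i\}}|,X_i)\simeq\prod_iX_i$, so $\mathcal{Z}\simeq\holim_{\catK\op}\Phi$. We must improve~\eqref{eq:porter} to an equivalence of diagrams. In what follows, spaces are replaced by the realisations of their singular complexes.

For $|I|\geq2$, let $\Theta_I(\sigma)$ be the total homotopy fibre of the cube $(\Phi(\sigma\cap\tau))_{\tau\subseteq I}$. This is a diagram in $\sigma$. Its value is $\Theta_I(I)$ if $I\subseteq\sigma$, and is contractible otherwise. There is a map of diagrams $\Theta_I(\sigma)\to\Phi(\sigma\cap I)\to\Phi(\sigma)$, where the second map is the inclusion.

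By the naturality of~\eqref{eq:porter}, the inclusion $T_I\to\Phi(I)$ has null homotopic projection to $\Phi(I\setminus i)$ for each $i\in I$. By Lemma~\ref{lem:cube}, it lifts to a map $T_I\to\Theta_I(I)$. Use this lift to define a diagram $T_I(\sigma)$, equal to $T_I$ if $I\subseteq\sigma$ and to $\Theta_I(\sigma)$ otherwise, together with a map of diagrams $T_I(\sigma)\to\Theta_I(\sigma)$. We obtain maps of diagrams
\[ \bigvee_{I\subseteq\sigma,\ |I|\geq2}T_I\longleftarrow\bigvee_{I\subseteq[m],\ |I|\geq2}T_I(\sigma)\longrightarrow\Phi(\sigma), \]
where the left-hand diagram consists of pinch maps. The first map collapses contractible summands. The second is an objectwise equivalence by~\eqref{eq:porter} and its naturality.

Hence $\mathcal{Z}\simeq F_K(A;\underline{X}')$, where $A$ has $|I|-1$ elements with support $I$ for each nonempty $I$, and each of them carries the space $\Sigma\bigwedge_{i\in I}\Omega X_i$. Now apply Theorems~\ref{thm:stable} and~\ref{thm:unstable}, and set $t_a=\prod_{i\in s(a)}t_i$ in Proposition~\ref{prop:mult}.
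\end{proof}

\section{Homology of polyhedral coproducts}\label{sec:homology}

\subsection{A Hochster formula}

We use the convention $\rH^{-1}(\varnothing;\ZZ)=\ZZ$. For a spectrum $E$ and a field $\kk$, write $\mathcal{P}(E;x)=\sum_q\dim H_q(E;\kk)\,x^q$.

\begin{theorem}\label{thm:hochster}
Let $K$ be a simplicial complex on $[m]$, and let $X_i=S^{d_i+1}$ with $d_i\geq1$. Write $d\cdot n=\sum_id_in_i$. Then
\[ \rH_q\big(\uxco;\ZZ\big)\cong\bigoplus_{\{\varnothing\}\neq L\subseteq K}\ \bigoplus_{n\in\NN^m}\rH^{\,r(L)+d\cdot n-q-1}(\Pi_{K,L};\ZZ)^{\oplus c_L(n)}. \]
In particular, the torsion has bounded order. The Poincar\'e series over any field is the rational function
\[ \sum_{L\subseteq K}\mathcal{P}(W_{K,L};x)\,M_L,\qquad\text{where }z_\sigma=1-\sum_{i\in\sigma}x^{d_i}. \]
Localised away from finitely many primes, $\Sigma\uxco$ is a wedge of spheres.
\end{theorem}

\begin{proof}
By duality, $H_q(W_{K,L})\cong\rH^{\,r(L)-q-1}(\Pi_{K,L})$. The two formulas now follow from Theorem~\ref{thm:main}, and the torsion is bounded because there are finitely many $L$. Each $\Sigma V_{K,L}$ is a finite, simply connected suspension. It therefore receives a rational equivalence from a finite wedge of spheres, and this map becomes an equivalence after inverting finitely many primes. By Theorem~\ref{thm:main}, $\Sigma\uxco$ is a wedge of iterated suspensions of these finitely many spaces.
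\end{proof}

The formula for the Poincar\'e series holds, with the same proof, for simply connected co-$H$-spaces of finite type, on replacing $x^{d_i}$ by $\mathcal{P}(Y_i;x)$.

\begin{example}
Let $K$ be the complete graph on seven vertices, and let $L$ be its set of vertices. By Example~\ref{ex:graphs}, $c_L(1,\ldots,1)=1$ and $\Pi_{K,L}$ is the matching complex of $K$. The first homology group of this complex is $\ZZ/3$ by~\cite{Bc}, so $H_{11}((S^2,*)^K_{\mathrm{co}};\ZZ)$ has a summand $\ZZ/3$. In contrast, $\Omega(S^2,*)^K_{\mathrm{co}}$ has torsion-free homology for every $K$, by~\cite[Theorem~4.3]{AHS}.
\end{example}

\subsection{Realising finite complexes}

Finally, we show that the complexes $\Pi_{K,L}$ can be stably as complicated as the full subcomplexes which appear in Hochster's formula.

\begin{theorem}\label{thm:universal}
For every nonempty finite complex $\Lambda$ there is a simplicial complex $K$ such that an iterated suspension of $\Lambda$ is a stable retract of $(S^2,*)^K_{\mathrm{co}}$. In particular, every finite abelian group is a summand of the homology of such a space.
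\end{theorem}

\begin{proof}
After triangulating and subdividing, we may assume that $\Lambda$ is a flag complex. Its faces are then the independent sets of a graph with vertex set $\mathcal{V}$ and edge set $\mathcal{E}$. We may assume that this graph has no isolated vertex, since otherwise $\Lambda$ is a cone. For $v\in\mathcal{V}$, let
\[ J_v=\{v\}\cup\{e\in\mathcal{E}\mid v\in e\}\subseteq\mathcal{V}\sqcup\mathcal{E}. \]
Let $K$ be the complex on $\mathcal{V}\sqcup\mathcal{E}$ whose faces are the proper subsets of the sets $J_v$, and let $L$ be its set of vertices. Two of the sets $J_v$ share at most one element, so a face of $K$ with at least two elements lies in a unique $J_v$. Put $m=|\mathcal{V}|+|\mathcal{E}|$. By Example~\ref{ex:graphs}, $M_L$ specialises to $t_1\cdots t_m$. So Theorem~\ref{thm:main} shows that $\Sigma^{2m}\DD(\uS\Pi_{K,L})$ is a stable retract of $(S^2,*)^K_{\mathrm{co}}$.

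Let $S$ be the complex whose vertices are the half-edges $(v,e)$ with $v\in e$, and whose faces are the sets containing at most one half of each edge. This is the boundary of a cross-polytope, so $|S|\cong S^{|\mathcal{E}|-1}$. Let $\phi_v\in S$ be the set of all half-edges at $v$, and let $\mathcal{H}\subseteq S$ consist of the faces which contain no $\phi_v$. The complement $|S|\setminus|\mathcal{H}|$ is the union of the open stars of the $\phi_v$. A nonempty collection of these open stars has contractible intersection if the corresponding vertices are independent, and empty intersection otherwise. By the nerve theorem the complement is equivalent to $\Lambda$, so Alexander duality gives
\[ \DD(\uS|\mathcal{H}|)\simeq\Sigma^{1-|\mathcal{E}|}\Lambda. \]

It remains to show that $|\mathcal{H}|$ is a retract of $\Pi_{K,L}$. To a nonempty face $\eta\in\mathcal{H}$, assign the partition with blocks $\{v\}\cup\{e\mid(v,e)\in\eta\}$ for $v\in\mathcal{V}$, all remaining elements being singletons. This partition is admissible and is not $\hat0$, and the assignment preserves order.

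In the other direction, order $\mathcal{V}\sqcup\mathcal{E}$ linearly with $\mathcal{V}$ first. To an admissible partition $\pi\neq\hat0$, assign the set $\eta(\pi)$ of half-edges $(v,e)$ such that the block of $e$ lies in $J_v$ and $e$ is not the least element of that block. This is a nonempty face of $S$, and it can only grow as $\pi$ becomes coarser. If it contained $\phi_v$, then the block of every edge at $v$ would have least element $v$. Then $J_v$ would be a block, which is impossible as $J_v\notin K$. So $\pi\mapsto\eta(\pi)$ is an order-preserving map to the poset of nonempty faces of $\mathcal{H}$. It is a left inverse of the first assignment, which completes the proof.
\end{proof}

\end{document}
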